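\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\BND}{BND}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The bottleneck degree of an arbitrary projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bottleneck of a variety is a pair of distinct smooth points joined by a line that is normal to the variety at both. Di Rocco, Eklund and Weinstein gave an algorithm for the expected number of bottlenecks of a smooth variety. We determine the actual number for every complex projective variety, with arbitrary singularities, and a general metric. It is a quadratic form in the polar degrees, corrected by a weighted Euler characteristic on the conormal variety. This number is invariant under projective duality, and it bounds the number of isolated bottlenecks for every metric. For smooth varieties we obtain a closed formula in polar classes in all dimensions, which proves a conjecture of Di Rocco, Eklund and Weinstein. We also give affine versions of the count and of the bound.
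\end{abstract}

\maketitle

\section{Introduction}

This paper is about counting the lines that meet an algebraic variety orthogonally at two points. In Euclidean space such pairs of points, called \emph{bottlenecks}, are the non-trivial critical points of the distance between two points of the variety. We count them over the complex numbers, first in projective space and then in affine space. Throughout, varieties are reduced, non-empty and of pure dimension. They may be singular or reducible.

\subsection{Equations for bottlenecks}\label{sec:equations}
Let $V=\CC^{n+1}$ and let $X\subset\PP^n=\PP(V)$ be a variety of dimension $m<n$. We use the same letter for a point and for a vector representing it. For $x$ in the smooth locus $X_{\reg}$, let $\hat T_x\subset V$ be the cone over the projective tangent space. A \emph{metric} is a non-degenerate symmetric bilinear form $q$ on $V$.

\begin{defn}\label{def:bn}
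A \emph{bottleneck} of $X$ is an ordered pair of distinct points $x,y\in X_{\reg}$ such that $q$ has rank at most one on both $\langle x,y\rangle\times\hat T_x$ and $\langle x,y\rangle\times\hat T_y$.
\end{defn}

The $2\times2$ minors of these two pairings define the \emph{bottleneck scheme}. The \emph{multiplicity} of an isolated bottleneck is its length in this scheme, and a bottleneck of multiplicity one is called \emph{non-degenerate}. If $X$ is smooth and transverse to the quadric $q(x,x)=0$, we recover the bottlenecks of \cite[Lemma 2.4]{DEW}. Taking a general metric is equivalent to keeping the standard one and moving $X$ by a general projective transformation.

\begin{ex}\label{ex:quadric}
Let $q$ be standard and let $X$ be the quadric $\sum a_ix_i^2=0$, where the $a_i$ are distinct and $n\ge2$. A pair $(x,y)$ of distinct smooth points is a bottleneck exactly when $\operatorname{diag}(a_i)$ preserves $\langle x,y\rangle$, that is, when $x$ and $y$ span a coordinate line. So a smooth $X$ has $n(n+1)$ bottlenecks. If $a_0=0$ then $X$ is a cone. The coordinate lines through the vertex no longer contribute, and $n(n-1)$ bottlenecks remain.
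\end{ex}

\subsection{Motivation}
The reach of a compact submanifold of Euclidean space is determined by its curvature and its narrowest bottleneck \cite{Aam}. Bottlenecks also govern the grid size in the sampling algorithm of \cite{DEG}. They can be computed by homotopy continuation \cite{E}, and the number of complex bottlenecks measures the size of that computation.

Di Rocco, Eklund and Weinstein \cite{DEW} defined the \emph{bottleneck degree} of a smooth variety transverse to the isotropic quadric as the degree of a double point class. Their main theorem \cite[Theorem 2.10]{DEW} writes it as a sum of squares minus the degree of some polynomial $B_{m,n}$ in the polar classes and the hyperplane class. The polynomial is produced by an algorithm for each pair $(m,n)$, and explicit formulas are listed for $m\le3$. They conjecture \cite[Remark 2.12]{DEW} that the formula obtained for $n=2m+1$ is valid for all $n>m$. Their degree counts bottlenecks under a further hypothesis, called BN-regularity.

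Finiteness of the set of bottlenecks was later proved for general complete intersections in \cite{DEG}, and extended to bottlenecks of higher order in \cite{DEEGH}. For plane curves, bottlenecks appear as nodes of the curve of normals \cite{PRS}, and real singular plane curves are studied in \cite{S}.

Our model is the Euclidean distance degree. For a general metric it is the sum of the polar degrees, whatever the singularities, and it is invariant under duality \cite{DHOST}. It is also a weighted Euler characteristic \cite{AH,MRW}. We prove statements of the same generality for bottlenecks. The difficulty is that both points lie on the same variety. The diagonal is therefore an excess solution for every metric, and its contribution depends on the singularities.

\subsection{Polar geometry}
The \emph{conormal variety} $C\subset\PP(V)\times\PP(V^*)$ of $X$ is the closure of the set of pairs $(x,\xi)$ with $x\in X_{\reg}$ and $\xi(\hat T_x)=0$. It has pure dimension $n-1$, and its second projection is the dual variety $X^\vee$. Let $h$ and $k$ be the hyperplane classes of the two factors, and put
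\[
\delta_j=\int_C h^jk^{n-1-j},\qquad e_i=\sum_{j=i}^{n-1-i}\delta_j\quad\Bigl(0\le i\le\frac{n-1}2\Bigr).
\]
The $\delta_j$ are the \emph{polar degrees}. They vanish for $j>m$, and otherwise $\delta_j=\deg p_{m-j}$, where $p_0,\dots,p_m$ are the polar classes. If $X$ is smooth then $p_j=c_j(\hat T^*)$. A general hyperplane section $X'$ satisfies $\delta_j(X')=\delta_{j+1}(X)$. See \cite{P} for these facts.

\subsection{Results}
Let $C^\circ$ be the complement in $C$ of three general hypersurfaces, of bidegrees $(2,0)$, $(0,2)$ and $(1,1)$. In Definition~\ref{def:nu} we attach to $C$ an integer-valued constructible function $\nu$. It depends only on the local structure of $C$ and equals $1$ at smooth points of $C$.

The main result is Theorem~\ref{thm:main}. For every variety $X\subsetneq\PP^n$ and a general metric, all bottlenecks are non-degenerate and their number is
\[
\boxed{\ \BND(X)=\sum_i e_i^2+(-1)^n\chi(C^\circ,\nu).\ }
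\]
For an arbitrary metric there are at most $\BND(X)$ isolated bottlenecks, counted with multiplicity. If $X$ is irreducible, then $\BND(X)=\BND(X^\vee)$.

For smooth $X$ this number is the bottleneck degree of \cite{DEW}, and we show that BN-regularity always holds for a general metric. Theorem~\ref{thm:smooth} then replaces the algorithm by one formula, valid for all $n>m$. With $\epsilon_i=\sum_{j=0}^{m-i}\deg p_j$, it reads $\BND(X)=\sum_{i=0}^m\epsilon_i^2-\deg B_m$, where
\begin{equation}\label{eq:Bm}
B_m=\left(\frac{\sum_j(2-h)^{m+1-j}p_j}{2(1-h)^2}\cdot\frac{\sum_jp_j}{\sum_j(-1)^jp_j}\right)_m
\end{equation}
and $(\,\cdot\,)_m$ is the part of codimension $m$. This proves the conjecture mentioned above. The first cases are
\begin{align*}
B_1&=2h+5p_1,\\
B_2&=3h^2+6hp_1+12p_1^2+p_2,\\
B_3&=4h^3+11h^2p_1+4hp_1^2+24p_1^3+2hp_2-12p_1p_2+17p_3,\\
B_4&=5h^4+12h^3p_1+24h^2p_1^2-16hp_1^3+48p_1^4\\
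&\qquad+3h^2p_2+20hp_1p_2-72p_1^2p_2-14hp_3+84p_1p_3+p_4.
\end{align*}
The first three agree with \cite[Corollary 2.11]{DEW}.

Theorem~\ref{thm:affine} gives the exact count for affine varieties, again with arbitrary singularities, when the metric and the hyperplane at infinity are general. For special choices it gives only an upper bound on the isolated bottlenecks. We do not count positive-dimensional families of bottlenecks.

Section~\ref{sec:proj} treats projective varieties and Section~\ref{sec:affine} affine ones. Section~\ref{sec:examples} contains examples.

\section{Projective varieties}\label{sec:proj}

\subsection{Notation and background}
We follow the conventions of \cite{F}, and write $\int$ for the degree of the zero-dimensional part of a class. A dot denotes the derivative along a holomorphic path. Two standard facts will be used repeatedly.
\begin{itemize}
\item[(P1)] If an algebraic $1$-form on a smooth variety restricts to zero on a dense open subset of a subvariety $Y$, then it vanishes along every holomorphic path in $Y$. (Locally, the path lifts to a resolution of $Y$ after a ramified change of parameter.)
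\item[(P2)] A dominant morphism to a smooth irreducible variety has a holomorphic section over some small ball, which may be taken inside any dense Zariski open set. (This follows from generic smoothness.)
\end{itemize}

For a constructible function $\alpha$ on a variety $Y$, put $\chi(Y,\alpha)=\sum_jj\,\chi(\alpha^{-1}(j))$. For an irreducible variety $Z$, let $\Eu_Z$ be its local Euler obstruction, $\tilde Z$ its Nash blow-up, and $\tilde T$ the Nash tangent bundle on $\tilde Z$. MacPherson's homomorphism $c_*$ commutes with proper push-forward and sends $\Eu_Z$ to the push-forward of $c(\tilde T)\cap[\tilde Z]$, see \cite{M} and \cite[Example 19.1.7]{F}. If $Y$ is projective and the $D_i$ are general members of base point free linear systems, then
\begin{equation}\label{eq:chi}
\chi\Bigl(Y\setminus\bigcup D_i,\alpha\Bigr)=\int\prod(1+D_i)^{-1}\cap c_*(\alpha).
\end{equation}
Indeed, $\alpha$ is an integer combination of push-forwards of constant functions on smooth projective varieties. On these the $D_i$ pull back to smooth divisors with normal crossings, and the formula follows from adjunction and inclusion--exclusion.

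The \emph{tangent star cone} $K(Y)$ is the normal cone of the diagonal $\Delta_Y$ in $Y\times Y$. It has pure dimension $2\dim Y$ and is the tangent bundle over $Y_{\reg}$. If $Y$ lies in a smooth variety, then $K(Y)$ lies in the tangent bundle of that variety. Johnson \cite{J} used this cone to study double points of projections of singular varieties. We need the following variant of his formula. For a morphism $f:Y\to G$, let $D(f)$ be the scheme $(f\times f)^{-1}(\Delta_G)\setminus\Delta_Y$.

\begin{lemma}\label{lem:double}
Let $f:Y\to G$ be a morphism of projective varieties, with $G$ smooth and $\dim G=2\dim Y$. Suppose that $df$ kills no non-zero vector of $K(Y)$, and that $D(f)$ is finite and contained in $Y_{\reg}\times Y_{\reg}$. Then
\[
\operatorname{length}D(f)=\int_G(f_*[Y])^2-\int c(f^*T_G)\cap s(K(Y)).
\]
\end{lemma}
\begin{proof}
We may assume $\dim Y>0$. The scheme $(f\times f)^{-1}(\Delta_G)$ is the disjoint union of $D(f)$ and a scheme $\Gamma$ supported on $\Delta_Y$. By \cite[Proposition 6.1]{F},
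\[
\int_G(f_*[Y])^2=\operatorname{length}D(f)+\int c(f^*T_G)\cap s(\Gamma,Y\times Y).
\]
Let $f_i$ be the components of $f$ in local coordinates on $G$. The ideal of $\Gamma$ is generated by the functions $f_i(y')-f_i(y)$, which lie in the ideal of $\Delta_Y$ and have linear parts $df_i$. By hypothesis the $df_i$ have no common zero on the exceptional divisor $\PP(K(Y))$ of the blow-up of $\Delta_Y$. So $\Gamma$ and $\Delta_Y$ have the same inverse image scheme in the blow-up. Birational invariance of Segre classes \cite[Proposition 4.2]{F} gives $s(\Gamma,Y\times Y)=s(K(Y))$.
\end{proof}

\subsection{The conormal variety}
Let $M=(V\setminus0)\times(V^*\setminus0)$, with the symplectic form
\[
\omega((v,\zeta),(v',\zeta'))=\zeta(v')-\zeta'(v).
\]
For $Z\subset\PP(V)\times\PP(V^*)$ let $\hat Z\subset M$ be its preimage, and put $L=\hat C$. By the definition of $C$ and (P1), every holomorphic path $(x,\xi)$ in $L$ satisfies
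\begin{equation}\label{eq:L}
\xi(x)=\xi(\dot x)=\dot\xi(x)=0.
\end{equation}
The map $M\to\PP(V)\times\PP(V^*)$ is a locally trivial $(\CC^*)^2$-bundle, so $K(L)$ is the preimage of $K(C)$ under its differential. We write points of $K(L)$ as $(x,\xi;v,\zeta)$, where $(v,\zeta)\in V\oplus V^*$ is a vector at $(x,\xi)$.

The next lemma is an instance of the principle that limits of Lagrangian varieties are Lagrangian, familiar from \cite{G,B}. We give a direct proof.

\begin{lemma}\label{lem:star}
Every holomorphic path in $K(L)$ satisfies
\begin{equation}\label{eq:K}
\xi(v)=\zeta(x)=0,\qquad \zeta(\dot x)=\dot\xi(v).
\end{equation}
Each irreducible component of $K(L)$ is the closure of
\[
\{(a;w):a\in\hat Z_{\reg},\ \omega(w,T_a\hat Z)=0\}
\]
for some irreducible closed subvariety $Z\subset C$.
\end{lemma}
\begin{proof}
Let $\mathcal D\subset M\times(V\oplus V^*)\times\CC$ be the closure of
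\[
\{(x,\xi;v,\zeta;t):t\ne0,\ (x,\xi)\in L,\ (x+tv,\xi+t\zeta)\in L\}.
\]
This is the deformation to the normal cone \cite[\S5.1]{F}, so its fiber over $t=0$ is $K(L)$. On a fiber with $t\neq0$, the forms $\xi(dx)$ and $(\xi+t\zeta)(dx+t\,dv)$ vanish by \eqref{eq:L}. Hence so does
\[
\theta=\zeta(dx)+\xi(dv)+t\,\zeta(dv),
\]
and $\theta\wedge dt=0$ on a dense open subset of $\mathcal D$. Consider a general point of a divisor over $t=0$ in the normalization of $\mathcal D$. It is a smooth point, and near it $t$ is a power of a local analytic coordinate $u$. Thus $\theta\wedge du=0$, and $\theta$ restricts to zero on the divisor. Every component of $K(L)$ is a finite image of such a divisor. By (P1),
\[
\zeta(\dot x)+\xi(\dot v)=0
\]
along every path in $K(L)$. Applied to the path $\tau\mapsto(x,\xi;\tau v,\tau\zeta)$, this gives $\xi(v)=0$. Applied to $\tau\mapsto(\tau x,\xi;\tau v,\zeta)$, it then gives $\zeta(x)=0$. Finally $\xi(v)=0$ implies $\xi(\dot v)=-\dot\xi(v)$, which proves \eqref{eq:K}.

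A component $K'$ of $K(L)$ is a closed cone invariant under $(\CC^*)^2$, so its image in $L$ has the form $\hat Z$. At a general point $(a;w)$ the map $K'\to\hat Z$ is a submersion, and \eqref{eq:K} says that $\omega(w,T_a\hat Z)=0$. So $K'$ is contained in the irreducible variety in the statement. Both have dimension $2n+2$.
\end{proof}

In particular a component of $K(C)$ is determined by its image $Z$ in $C$. We denote it by $K_Z$ and write the fundamental cycle as $[K(C)]=\sum_Z\mu_Z[K_Z]$, with $\mu_Z>0$. The following definition is modeled on Behrend's function \cite{B}, with $K(C)$ in place of the intrinsic normal cone.

\begin{defn}\label{def:nu}
We put $\nu=\sum_Z(-1)^{n-1-\dim Z}\mu_Z\Eu_Z$.
\end{defn}

The components of $C$ occur with $\mu_Z=1$, and all other $Z$ lie in the singular locus of $C$. Hence $\nu=1$ on $C_{\reg}$. Put
\[
\beta(Z)=\int_{\tilde Z}\frac{c(\tilde T^*)}{(1-2h)(1-2k)(1-h-k)}.
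\]
By \eqref{eq:chi} we have $\chi(C^\circ,\Eu_Z)=(-1)^{\dim Z}\beta(Z)$, and therefore
\begin{equation}\label{eq:beta}
(-1)^n\chi(C^\circ,\nu)=-\sum_Z\mu_Z\,\beta(Z).
\end{equation}

\subsection{Bottleneck regularity}
We view $\gamma\in\Sym^2V$ both as a symmetric form on $V^*$ and as a map $V^*\to V$. Let $\Sigma_0$ and $\Sigma_1$ be the smooth irreducible varieties of those $\gamma$ that have corank $0$ and $1$. A metric $q$ corresponds to $\gamma=q^{-1}\in\Sigma_0$. Elements of $\Sigma_1$ will describe affine metrics in Section~\ref{sec:affine}.

Let $G=\operatorname{Gr}(2,V)$. As in \cite{DEW}, we consider the normal line map
\[
f_\gamma:C\dashrightarrow G,\qquad(x,\xi)\mapsto\langle x,\gamma\xi\rangle.
\]
The next definition extends \cite[Definition 2.6]{DEW} to singular varieties.

\begin{defn}
We call $\gamma$ \emph{BN-regular} for $X$ if
\begin{itemize}
\item[(R1)] $x$ and $\gamma\xi$ are linearly independent for all $(x,\xi)\in L$, so that $f_\gamma$ is a morphism;
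\item[(R2)] $df_\gamma$ kills no non-zero vector of $K(C)$;
\item[(R3)] $D(f_\gamma)$ is finite, and at each of its points $((x,\xi),(y,\eta))$ the points $x$ and $y$ are distinct and lie in $X_{\reg}$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:generic}
Let $\Sigma$ be $\Sigma_0$ or $\Sigma_1$. A general $\gamma\in\Sigma$ is BN-regular for $X$, and $D(f_\gamma)$ is reduced.
\end{prop}
\begin{proof}
Each of Steps 1--4 excludes a bad configuration of vectors, by the same method. If the configuration existed for a dense set of parameters, then by (P2) we could choose it holomorphically over a small ball and differentiate. By shrinking the ball, we may assume that each function under consideration vanishes everywhere or nowhere.

If $\Sigma=\Sigma_1$, let $o$ be the generator of $\ker\gamma$, normalized by fixing one coordinate. In Steps 2--4 we differentiate along $\gamma+t\dot\gamma$, where $\dot\gamma$ is an \emph{arbitrary} symmetric form on $V^*/\ker\gamma$. These paths stay in $\Sigma$ for small $t$, and $\dot o=0$ along them.

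Let $L'\subset M$ consist of the points $(x,\xi+\eta)$ with $(x,\xi),(x,\eta)\in L$, and the points $(x+y,\xi)$ with $(x,\xi),(y,\xi)\in L$. Then $L\subset L'$. When a configuration involves a point of $L'$, we choose its summands holomorphically as well. By linearity, \eqref{eq:L} then holds for that point.

\smallskip
\emph{Step 1. For general $o\in V^*$, no point of the form $(x,o)$ lies in $L'$, and no point of the form $(x,\xi;0,o)$ lies in $K(L)$.}
In this step the parameter is $o$. In either bad case, \eqref{eq:L} or \eqref{eq:K} gives $o(x)=o(\dot x)=0$. Hence $\dot o(x)=0$ for every $\dot o\in V^*$, which is absurd.

\smallskip
\emph{Step 2. For general $\gamma$ we have $\gamma\xi\notin\CC x$ for all $(x,\xi)\in L'$. In particular (R1) holds.}
Suppose $\gamma\xi=cx$. By \eqref{eq:L}, $\gamma(\xi,\xi)=0$ and $\gamma(\dot\xi,\xi)=0$. Differentiating the first equation gives $\dot\gamma(\xi,\xi)=0$ for all $\dot\gamma$. So $\xi\in\ker\gamma$. This is impossible for $\Sigma_0$, and it is excluded by Step 1 for $\Sigma_1$.

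\smallskip
\emph{Step 3. A general $\gamma$ satisfies (R2).}
The vector of $K(C)$ represented by $(x,\xi;v,\zeta)$ is killed by $df_\gamma$ exactly when $v$ and $\gamma\zeta$ lie in $\langle x,\gamma\xi\rangle$. Suppose that a non-zero vector is killed. After subtracting multiples of $(x,0)$ and $(0,\xi)$ from $(v,\zeta)$, we have
\[
v=a\,\gamma\xi,\qquad\gamma\zeta=bx,\qquad(v,\zeta)\ne0.
\]
By \eqref{eq:K}, $a\,\gamma(\xi,\xi)=0$ and $\gamma(\zeta,\zeta)=0$, and also $\dot\xi(v)=\zeta(\dot x)=-\dot\zeta(x)$. Differentiating the first two equations gives
\begin{equation}\label{eq:ram}
a\,\dot\gamma(\xi,\xi)=2\dot\zeta(x),\qquad\dot\gamma(\zeta,\zeta)=-2b\,\dot\zeta(x).
\end{equation}
(If $a$ is identically zero, both sides of the first equation vanish.) Hence $\dot\gamma(\zeta,\zeta)+ab\,\dot\gamma(\xi,\xi)=0$ for all $\dot\gamma$. If $b\neq0$ this is impossible, since $\zeta$ and $\xi$ are then independent modulo $\ker\gamma$ by (R1). So $\zeta\in\ker\gamma$, and after rescaling $(v,\zeta)$ we have $\zeta=0$ or $\zeta=o$. In both cases $\dot\zeta=0$, and \eqref{eq:ram} forces $a=0$. Thus $\Sigma=\Sigma_1$ and $(v,\zeta)=(0,o)$, contrary to Step 1.

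\smallskip
\emph{Step 4. For general $\gamma$, the scheme $D(f_\gamma)$ lies in the open set}
\[
U=\{((x,\xi),(y,\eta))\in C\times C:(\xi(y),\eta(x))\ne(0,0)\}.
\]
Take a point of $D(f_\gamma)$. If $x=y$, then $\xi$ and $\eta$ are independent and $\gamma$ sends a non-zero combination of them into $\CC x$, contrary to Step 2. So $x\neq y$, and we can write
\[
\gamma\xi=ax+by,\qquad\gamma\eta=cx+dy.
\]
If $\xi$ and $\eta$ were proportional, then $(\gamma\xi,\xi)\in L'$, again contrary to Step 2. So they are independent.

Suppose now that $\xi(y)=\eta(x)=0$. Then the form $\gamma$ vanishes on $\langle\xi,\eta\rangle$. Differentiating and using \eqref{eq:L}, we get
\[
\dot\gamma(\xi,\xi)=-2b\,\dot\xi(y),\qquad
\dot\gamma(\eta,\eta)=-2c\,\dot\eta(x),\qquad
\dot\gamma(\xi,\eta)=-d\,\dot\xi(y)-a\,\dot\eta(x).
\]
If $\langle\xi,\eta\rangle\cap\ker\gamma=0$, the three left sides can be prescribed arbitrarily, whereas the right sides depend linearly on two numbers. This is a contradiction. Otherwise we can rescale so that $\xi-\eta=o$. Then $\dot\xi(y)=\dot\eta(y)=0$, so $\dot\gamma(\xi,\xi)=0$ for all $\dot\gamma$. This contradicts $\gamma\xi\ne0$.

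\smallskip
\emph{Step 5. A general $\gamma$ satisfies (R3), and $D(f_\gamma)$ is reduced.}
On $U$, both $\ell=\langle x,y\rangle$ and $\lambda=\langle\xi,\eta\rangle$ are vector bundles of rank two. Let $\ell^\perp\subset V^*$ be the annihilator of $\ell$. Given (R1), the scheme $D(f_\gamma)\cap U$ is defined by $\gamma\lambda\subset\ell$, that is, by $\gamma(\lambda,\ell^\perp)=0$. At each point of $U$ these are $2(n-1)$ independent linear conditions on $\gamma$. Indeed, the kernel of $\lambda\otimes\ell^\perp\to\Sym^2V^*$ is $\bigwedge^2(\lambda\cap\ell^\perp)$, which is zero because $\lambda\not\subset\ell^\perp$. So the incidence scheme
\[
I=\{(u,\gamma)\in U\times\Sym^2V:\gamma(\lambda,\ell^\perp)=0\}
\]
is a vector bundle over $U$. We may assume that $U\neq\emptyset$, and then $I$ has pure dimension $\dim\Sym^2V$.

Let $U_0\subset U$ be the open set where $x,y\in X_{\reg}$ and $\xi(y)\eta(x)\neq0$. It is dense in $U$. To see this, suppose that $\xi(y)$ vanishes identically on the component of $C\times C$ given by components $X_1,X_2$ of $X$. Then $X_1$ is a cone whose vertex contains $X_2$, so $X_1=X_2$. By symmetry $\eta(x)$ also vanishes on that component, which therefore misses $U$.

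Over a point of $U_0$ we have $V^*=\lambda\oplus\ell^\perp$, and the fiber of $I$ consists of the block diagonal forms. On this fiber $\det\gamma$ is a product of generic symmetric determinants in disjoint sets of variables, so it is square-free. On the other fibers $\det\gamma$ is still not identically zero. Indeed, if say $\lambda\cap\ell^\perp=\CC\xi$, choose a basis $\xi,\xi',\eta,\zeta_1,\dots,\zeta_{n-2}$ of $V^*$ with $\ell^\perp=\langle\xi,\zeta_1,\dots,\zeta_{n-2}\rangle$. Then take $\gamma$ such that $\xi,\xi'$ is a hyperbolic pair, and the remaining vectors are orthonormal and orthogonal to that pair.

Let $I_\Sigma$ be the inverse image scheme of $\Sigma$ in $I$. For both choices of $\Sigma$, we have shown that the part of $I_\Sigma$ over $U\setminus U_0$ has dimension less than $\dim\Sigma$, and that the part over $U_0$ is reduced of dimension $\dim\Sigma$. By generic smoothness, the general fiber of $I_\Sigma\to\Sigma$ is finite, reduced and contained in $U_0$. By Step 4 this fiber is $D(f_\gamma)$.
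\end{proof}

\subsection{Bottleneck degree}
We now count the double points of the normal line map.

\begin{prop}\label{prop:count}
If $\gamma\in\Sym^2V$ is BN-regular for $X$, then
\[
\operatorname{length}D(f_\gamma)=\sum_ie_i^2-\sum_Z\mu_Z\,\beta(Z).
\]
Moreover, each $\beta(Z)$ in this sum is non-negative.
\end{prop}
\begin{proof}
Since $C$ is smooth over $X_{\reg}$, Lemma~\ref{lem:double} applies to $f=f_\gamma$. By (R1), the tautological subbundle of $G$ pulls back to $\cO(-h)\oplus\cO(-k)$. Schubert classes are Schur polynomials in the Chern roots of its dual, so
\[
f^*\sigma_{n-1-i,i}=\sum_{j=i}^{n-1-i}h^jk^{n-1-j}.
\]
The classes $\sigma_{n-1-i,i}$ form an orthonormal basis in the middle dimension. Hence $\int(f_*[C])^2=\sum e_i^2$, just as in the smooth case \cite[Theorem 2.10]{DEW}.

Let $E=V(h)\oplus V^*(k)$. In the Grothendieck group of vector bundles on $C$ we have
\begin{equation}\label{eq:TG}
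f^*T_G=E-\cO^2-\cO(h-k)-\cO(k-h).
\end{equation}
The Euler sequences identify $E/\cO^2$ with the tangent bundle of $\PP(V)\times\PP(V^*)$. The form $\omega$ is a non-degenerate pairing on $E$ with values in $\cO(h+k)$.

Fix a component $K_Z$, let $r=\dim Z$, and work on the Nash blow-up $\tilde Z$. Let $A\subset E$ be the preimage of $\tilde T\subset E/\cO^2$, and let $A^\omega$ be its orthogonal complement. Then $E/A^\omega\cong A^*(h+k)$, and $\cO^2\subset A^\omega$ by \eqref{eq:L}. By Lemma~\ref{lem:star}, the total space of the bundle $F=A^\omega/\cO^2$ maps properly and birationally onto $K_Z$. So $s(K_Z)$ is the push-forward of $c(F)^{-1}\cap[\tilde Z]$.

By (R2), the map $df:F\to f^*T_G$ is injective on every fiber. Its cokernel $N$ is a vector bundle of rank $r$, and
\[
\int c(f^*T_G)\cap s(K_Z)=\int_{\tilde Z}c_r(N).
\]
This is non-negative, because $T_G$, and hence $N$, is globally generated. By \eqref{eq:TG}, the bundle $N'=N(-h-k)$ has class $A^*-\cO(-2h)-\cO(-2k)$. Therefore
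\[
c(N')=\frac{c(\tilde T^*)}{(1-2h)(1-2k)},\qquad
\int c_r(N)=\int\sum_ic_i(N')(h+k)^{r-i}=\beta(Z).
\]
Since $s(K(C))=\sum\mu_Z\,s(K_Z)$, the proposition follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $X\subsetneq\PP^n$ be any variety, and put
\[
\BND(X)=\sum_ie_i^2+(-1)^n\chi(C^\circ,\nu).
\]
\begin{enumerate}
\item A general metric is BN-regular. For such a metric $X$ has exactly $\BND(X)$ bottlenecks, and all of them are non-degenerate.
\item For every metric, the number of isolated bottlenecks counted with multiplicity is at most $\BND(X)$. Equality holds if the metric is BN-regular.
\item $\BND(X)$ is unchanged by a linear embedding of $\PP^n$ in a larger projective space.
\item If $X$ is irreducible, then $\BND(X)=\BND(X^\vee)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\gamma=q^{-1}$ is BN-regular. We claim that the projection to $X\times X$ identifies $D(f_\gamma)$ with the bottleneck scheme. Over pairs of distinct points $x,y\in X_{\reg}$, the scheme $D(f_\gamma)$ is defined by $\gamma\xi,\gamma\eta\in\langle x,y\rangle$. The first condition says that $\gamma\xi$ lies in the kernel of the map $\langle x,y\rangle\to\hat T_x^*$ induced by $q$. By (R1) this map does not kill $x$. So on the bottleneck scheme its kernel is a line bundle, which determines $\xi$. The same applies to $\eta$, and this gives the inverse morphism. Part (1) and the equality in (2) now follow from Propositions~\ref{prop:generic} and~\ref{prop:count} and equation \eqref{eq:beta}.

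For the inequality, consider the family of all bottleneck schemes,
\[
\mathcal B\subset(X_{\reg}\times X_{\reg}\setminus\Delta)\times\Sym^2V^*.
\]
The variety of $2\times(m+1)$ matrices of rank at most one is Cohen--Macaulay of codimension $m$. Locally $\mathcal B$ is the inverse image of a product of two copies of it. Near an isolated point of a fiber, $\mathcal B$ is quasi-finite over $\Sym^2V^*$. It therefore has the expected codimension $2m$ there, so it is Cohen--Macaulay and flat over $\Sym^2V^*$. Thus an isolated bottleneck of multiplicity $\mu$ deforms to bottlenecks of total multiplicity $\mu$ for every nearby metric. Taking the nearby metric general proves (2).

Definition~\ref{def:bn} involves only the restriction of $q$ to the span of $X$, so (3) follows from (1). By biduality, $X$ and $X^\vee$ have the same conormal variety, with the factors exchanged. The exchange preserves $e_i$, $\nu$ and the definition of $C^\circ$. This proves (4).
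\end{proof}

\begin{rem}\label{rem:segre}
The proof of Proposition~\ref{prop:count} also gives an expression that requires no decomposition into components:
\[
\BND(X)=\sum_ie_i^2-\int\frac{(1+h)^{n+1}(1+k)^{n+1}}{1-(h-k)^2}\cap s(\Delta_C,C\times C).
\]
If $X$ is smooth, the Segre class is $c(T_C)^{-1}\cap[C]$. The right side is then the degree of the double point class of $f_\gamma$, for any $\gamma$ satisfying (R1). So our notation agrees with \cite[Definition 2.5]{DEW}.
\end{rem}

\subsection{Smooth varieties}

\begin{thm}\label{thm:smooth}
Let $X\subset\PP^n$ be smooth of dimension $m<n$. Put $\epsilon_i=\sum_{j=0}^{m-i}\deg p_j$, and let $B_m$ be given by \eqref{eq:Bm}. Then
\[
\BND(X)=\sum_{i=0}^m\epsilon_i^2-\deg B_m.
\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}(3) we may assume that $n\ge2m+1$. Then $e_i=\epsilon_i$ for $i\le m$, and $e_i=0$ for $i>m$. It remains to compute $\int_Cc_{n-1}(N)$, where $N=f^*T_G-T_C$.

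Let $R=V/\hat T$, a bundle of rank $n-m$ on $X$. We have $c(\hat T^*)=\sum p_j$ and $c(R)=1/\sum(-1)^jp_j$. The projection $\pi:C\to X$ is the projective bundle $\PP(R^*)$, with tautological line bundle $\cO(-k)$. Hence
\[
\pi_*k^{n-m-1+j}=p_j,\qquad T_C=\hat T(h)+R^*(k)-\cO^2.
\]
With $u=k-h$, equation \eqref{eq:TG} gives
\[
c(N)=\frac{c\bigl(R(h)\oplus\hat T^*(k)\bigr)}{1-u^2}.
\]

Now treat $k$ as an indeterminate over the rational Chow ring $A^*(X)_{\mathbb Q}$, and put
\[
P(t)=\sum_jp_jt^{m+1-j},\qquad\rho(t)=\sum_jc_j(R)t^{n-m-j},\qquad
\Phi(t)=\rho(t+h)P(t+k)=\sum_i\phi_it^i.
\]
The coefficient $\phi_i$ represents $c_{n+1-i}(R(h)\oplus\hat T^*(k))$. So $c_{n-1}(N)$ is represented by the polynomial $\psi=\phi_2+\phi_4u^2+\phi_6u^4+\cdots$, and
\begin{align*}
2u^2\psi&=\Phi(u)+\Phi(-u)-2\Phi(0)\\
&=\rho(k)P(2k-h)+\rho(2h-k)P(h)-2\rho(h)P(k).
\end{align*}
The classes $P(h)$ and $\rho(h)$ on $X$ have codimensions $m+1$ and $n-m>m$, so they vanish. Setting $k=1$ gives
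\[
\psi|_{k=1}=\frac{P(2-h)}{2(1-h)^2\sum_j(-1)^jp_j}.
\]
Finally, write $\psi=\sum_i\psi_ik^{n-1-i}$ with $\psi_i\in A^i(X)_{\mathbb Q}$. Then
\[
\pi_*\psi=\sum_i\psi_ip_{m-i}=\Bigl(\psi|_{k=1}\cdot\sum_jp_j\Bigr)_m=B_m.\qedhere
\]
\end{proof}

\begin{coro}
The conjecture in \cite[Remark 2.12]{DEW} is true. That is, the formula produced by the algorithm of \cite{DEW} for $n=2m+1$ computes the bottleneck degree of a smooth $m$-dimensional variety in $\PP^n$ for every $n>m$.
\end{coro}
\begin{proof}
A linear embedding or a general linear projection maps $X$ isomorphically onto a variety $Y\subset\PP^{2m+1}$. This preserves $h$ and the Chern classes, and hence the polar classes. So the formula in question, evaluated on $X$, gives $\BND(Y)$. By Theorem~\ref{thm:smooth}, $\BND(Y)=\BND(X)$.
\end{proof}

\section{The affine case}\label{sec:affine}

Let $H\subset\PP^n$ be the hyperplane defined by $o\in V^*$, and let $W=\ker o$. We identify $\PP^n\setminus H$ with the affine space $\{o=1\}\subset V$. An \emph{affine metric} is a non-degenerate symmetric form $q$ on $W$. The pair $(H,q)$ is encoded by the composite
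\[
\gamma:V^*\longrightarrow W^*\xrightarrow{\ q^{-1}\ }W\subset V,
\]
and the maps obtained in this way are exactly the elements of $\Sigma_1$.

The \emph{bottlenecks} of the affine variety $X\setminus H$ are the critical points of $q(x-y,x-y)$ on the manifold of pairs of distinct points of $X_{\reg}\setminus H$. The multiplicity of an isolated bottleneck is its length in the critical scheme, that is, its Milnor number.

For smooth varieties, the difference in the next theorem appears in \cite[Proposition 3.6]{DEW} as a difference of degrees of double point classes.

\begin{thm}\label{thm:affine}
Let $X\subsetneq\PP^n$ be any variety of dimension $m\geq1$, let $X'$ be a general hyperplane section, and put $b(X)=\BND(X)-\BND(X')$.
\begin{enumerate}
\item For a general $H$ and a general affine metric, $X\setminus H$ has exactly $b(X)$ bottlenecks, and all of them are non-degenerate.
\item For every $H$ and every affine metric, $X\setminus H$ has at most $b(X)$ isolated bottlenecks, counted with multiplicity.
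\item If $X$ is smooth, then
\[
b(X)=\epsilon_0^2-\int_X\frac{\sum_j(2-h)^{m-j}p_j}{1-h}\cdot\frac{\sum_jp_j}{\sum_j(-1)^jp_j}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Let $\gamma\in\Sigma_1$ be general. By Propositions~\ref{prop:generic} and~\ref{prop:count}, the scheme $D(f_\gamma)$ consists of $\BND(X)$ reduced points $((x,\xi),(y,\eta))$, with $x$ and $y$ distinct points of $X_{\reg}$. If $x\in W$ then $y\in\langle x,\gamma\xi\rangle\subset W$. So either both points lie on $H$ or neither does.

Where $o(x)=o(y)=1$, the equations $\gamma\xi,\gamma\eta\in\langle x,y\rangle$ say that $\xi|_W$ and $\eta|_W$ are proportional to $q(x-y,\cdot)$. Since $\xi(x)=\eta(y)=0$, these restrictions determine $\xi$ and $\eta$. The conditions $(x,\xi),(y,\eta)\in C$ then say that $x-y$ is orthogonal to both affine tangent spaces. So this part of $D(f_\gamma)$ is isomorphic to the critical scheme.

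Now put $X'=X\cap H$. Since $H$ is general, it is transverse to $X_{\reg}$ and $X'_{\reg}=X_{\reg}\cap H$. At a point of $X'_{\reg}$, restriction to $W$ identifies the conormal space of $X$ in $\PP^n$ with that of $X'$ in $H$. So the remaining points of $D(f_\gamma)$ correspond bijectively to the double points of the normal line map of $X'\subset\PP(W)$ for the general metric $q$. There are $\BND(X')$ of these. Their number is a constructible function of $\gamma$, so $\BND(X')$ is the same for all general $H$. This proves (1).

Near any pair of points off $H$, the function $q(x-y,x-y)$ depends holomorphically on $\gamma\in\Sigma_1$, once $o$ is normalized. So (2) follows from (1) and the conservation of Milnor numbers.

If $X$ is smooth, then $p_j(X')=p_j|_{X'}$ and $\epsilon_i(X')=\epsilon_{i+1}(X)$. Theorem~\ref{thm:smooth} gives $b(X)=\epsilon_0^2-\deg(B_m-hB_{m-1})$. Part (3) now follows from \eqref{eq:Bm} and the identity $(2-h)-h=2(1-h)$.
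\end{proof}

Some condition on $H$ is necessary in (1). For example, a cylinder over an ellipse has infinitely many bottlenecks for a general affine metric.

Combining the affine count with duality shows that, in each fixed dimension, the bottleneck degree of a non-linear irreducible variety is comparable to the square of its largest polar degree.

\begin{coro}\label{cor:bounds}
Every irreducible variety $X\subsetneq\PP^n$ satisfies
\[
\max_j\delta_j(\delta_j-1)\le\BND(X)\le\sum_ie_i^2.
\]
\end{coro}
\begin{proof}
The upper bound holds because $\beta(Z)\geq0$. By Theorem~\ref{thm:affine}(1), the bottleneck degree does not increase on passing to a general hyperplane section. In a finite set every pair of distinct points is a bottleneck. So a variety of degree $d$ has bottleneck degree at least $d(d-1)$, which is the case $j=m$. Now let $j<m$ and $\delta_j>0$. The section $Y$ of $X$ by $j$ general hyperplanes is irreducible, and $Y^\vee$ is a hypersurface of degree $\delta_0(Y)=\delta_j$. Hence $\BND(X)\ge\BND(Y)=\BND(Y^\vee)\ge\delta_j(\delta_j-1)$.
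\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}\label{ex:hyper}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$, with $n\ge2$. Then $p_j=(d-1)^jh^j$ and $\epsilon_0=d\sum_{j<n}(d-1)^j$. By Theorem~\ref{thm:affine}(3),
\[
b(X)=\epsilon_0^2-d\operatorname*{Res}_{t=0}\frac{(2-t)^n\bigl(1+(d-1)t\bigr)}{t^n(1-t)(2-dt)\bigl(1-(d-1)t\bigr)}.
\]
For $d\ge3$ the other poles are simple, and the residue theorem gives
\[
b(X)=\frac{d}{(d-2)^2}\Bigl(d(d-1)^{2n}+(d-2)(d-1)^n-2(d-1)(2d-3)^n\Bigr).
\]
Since $\mathrm{GL}(V)$ acts transitively on $\Sigma_1$, this is the number of bottlenecks of a general hypersurface of degree $d$ in $\CC^n$ with the standard metric. For $d=4$ and $n=2,3$ we recover the values $192$ and $2220$ of \cite{DEW}. A general cubic threefold in $\CC^4$ has $1380$ bottlenecks.
\end{ex}

\begin{ex}
Let $X_\sigma\subset\PP^n$ be a hypersurface of degree $d$ whose only singularities are $\sigma$ ordinary double points. Then $C$ is the strict transform of $X_\sigma$ in the blow-up of these points. It is smooth, so $\nu=1$. Let $E_i$ be the exceptional divisors. The class of $C$ is $dh-2\sum E_i$, we have $k=(d-1)h-\sum E_i$, and the blow-up has Chern class $(1+h)^{n+1}\prod(1+E_i)(1-E_i)^n$. Using $hE_i=0$ and $\int(-E_i)^n=-1$, we find that each node lowers $\delta_0$ by $2$ and lowers $(-1)^{n-1}\chi(C^\circ)$ by
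\[
(-1)^{n-1}\operatorname*{Res}_{t=0}\frac{2(1-t)(1+t)^{n-1}}{t^n(1+2t)^2}=6n-4.
\]
With $X$ and $\epsilon_0$ as in Example~\ref{ex:hyper}, it follows that
\[
\BND(X_\sigma)=\BND(X)-4\sigma(\epsilon_0-\sigma)+(6n-4)\sigma.
\]
For a quadric cone this is $n(n+1)-4(2n-1)+6n-4=n(n-1)$, in agreement with Example~\ref{ex:quadric}. Cayley's four-nodal cubic surface has bottleneck degree $114$. By duality, so does Steiner's Roman surface, which is singular along three lines.
\end{ex}

\begin{ex}
The hypersurface of singular $3\times3$ matrices in $\PP^8$ is dual to the Segre variety $\PP^2\times\PP^2$. The latter has $p_1=2h$, and $p_0,\dots,p_4$ have degrees $6,12,12,6,3$. This gives $\sum\epsilon_i^2=4077$ and $\deg B_4=2577$. So both varieties have $1500$ bottlenecks for a general metric.
\end{ex}

\begin{ex}
Let $X\subset\PP^2$ be an irreducible curve of degree $d$, class $d^\vee$ and geometric genus $g$. Suppose that its singularities are nodes, ordinary cusps and $\tau$ tacnodes. Then $C$ is smooth except for one node $c$ over each tacnode. Two of the four local branches of $C\times C$ at $(c,c)$ meet the diagonal in a reduced point, so $\mu_{\{c\}}=2$ and $\nu(c)=0$. Since $\beta(C)=2g-2+3(d+d^\vee)$, we obtain
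\[
\BND(X)=(d+d^\vee-1)(d+d^\vee-2)-2g-2\tau.
\]
A quartic with two nodes and a quartic with one tacnode both have $(d,d^\vee,g)=(4,8,1)$. Their bottleneck degrees are $108$ and $106$. So for singular varieties no formula in the polar numbers alone can exist.
\end{ex}

\begin{ex}
The quartic surface of \cite[Example 4.3]{DEW} is given by $F_1^2+F_2^2=0.3$, where
\[
F_1=0.3x^2+0.5z+0.3x+1.2y^2-1.1,\qquad F_2=0.7(y-0.5x)^2+y+1.2z^2-1.
\]
Its projective closure $X$ meets the plane at infinity in two smooth conics, which cross transversely at four points. At these points $X$ has local equation $uv=w^4$, and it has no other singular points at infinity. So its singularities are isolated, which gives $\delta_2=4$ and $\delta_1=12$. At each of the four points the Jacobian ideal has multiplicity $4$, so the class formula \cite{P} gives $\delta_0\le36-16=20$. A general plane section is a smooth quartic curve, with bottleneck degree $204$. By Theorem~\ref{thm:affine}(2) and Corollary~\ref{cor:bounds}, the affine surface has at most
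\[
36^2+12^2-204=1236
\]
isolated bottlenecks, for any metric. In particular, the $1390$ numerical solutions reported in \cite{DEW} cannot all be isolated bottlenecks.
\end{ex}

\end{document}
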